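# Quantum Dynamics of Single-Vortex Cycling in a Weakly Interacting Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cycling of a single vortex in a stirred condensate is solved at weak coupling, starting from the many-body Schrödinger equation. For every atom number $N$ the motion reduces to an explicit $N$-level problem with no adjustable parameter. We prove that at large $N$ the gas splits into two condensates of equal weight, each with its own vortex orbit. Half a cycle of stirring with a Gaussian beam then gives a central vortex with probability one half. A short preliminary pulse raises this probability to one.

---

How the first vortex enters a stirred superfluid is a basic question about its dynamics. Caradoc-Davies, Ballagh and Burnett [1] found in Gross-Pitaevskii (GP) simulations that a rotating beam can drive one vortex periodically between the edge and the centre of a condensate. They described this by a two-state Rabi model with one fitted coefficient, obtained the critical speed $\omega_c=E_v-E_g$, and proposed stirring for half a cycle to prepare a central vortex. It was later shown that at weak coupling a whole family of exact many-body states becomes degenerate at $\omega_c$ [2–4], and their mean-field counterparts are also known [5–7]. Parke *et al.* [8] projected an elliptical perturbation onto this family and computed its spectrum numerically for up to 400 atoms. Dagnino *et al.* [9] simulated slow frequency sweeps for up to 20 atoms and showed that mean-field theory fails at nucleation; related studies are [10–12]. To our knowledge the real-time cycle itself has not been solved beyond mean field.

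In this paper we solve it in the regime used in [8], where the stirrer is weaker than the interaction and the interaction is weaker than the trap. In oscillator units, with $z=x+iy$, the Hamiltonian of $N\ge3$ bosons in the frame of the stirrer is

$$H=\sum_j\Big[\tfrac12(-\nabla_j^2+|z_j|^2)+\epsilon W(z_j)\Big]+\lambda\sum_{i<j}v(|z_i-z_j|)-\omega L. \tag{1}$$

The stirrer is mirror symmetric, $W(\bar z)=W(z)$. It is the sum of a quadratic form and a bounded function with bounded angular derivative. The pair potential is bounded. Its expectation values $v_m$, in lowest-Landau-level (LLL) pair states of relative angular momentum $m$, obey $v_0>v_2$ and $v_m>v_0-\frac m2(v_0-v_2)$ for even $m\ge4$. Every repulsive Gaussian qualifies. We set

$$\omega=\omega_c-\epsilon\delta,\qquad \omega_c=1-\tfrac14\lambda N(v_0-v_2),\qquad \tau=\epsilon t,$$

and take $\lambda^2\ll\epsilon\ll\lambda\ll1$. To first order in $\lambda$, this $\omega_c$ is the energy per atom of the vortex state above the ground state, as in [1].

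The behaviour that emerges differs from that of any single condensate wavefunction. Take the beam of Fig. 2 of [1], rotating at $\omega_c$. With probability $1/2$ a vortex enters on the side of the beam, reaches the centre, leaves, and repeats this cycle. With probability $1/2$ it enters from the opposite side and never carries more than $0.49$ units of angular momentum per atom. We now derive these statements.

The motion is governed by an $N$-level model. Let $e_L$ be the elementary symmetric polynomials and $z_c$ the centre of mass. Let $|L\rangle$, for $L=0,2,3,\dots,N$, be the normalized LLL state with polynomial part $(-1)^Le_L(z_1-z_c,\dots,z_N-z_c)$ [2,3], and let $\mathcal Y$ be their span. Define weights by

$$x_2=0,\qquad x_{L+1}(Nx_L+2L)=\alpha_{L+1},\qquad \alpha_L=L(N+1-L)/N. \tag{2}$$

Define lowering operators by $B_0=1$ and

$$B_k|L\rangle=(x_Lx_{L-1}\cdots x_{L-k+1})^{1/2}|L-k\rangle .$$

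Here the product $x_2x_1$ means $\alpha_2/N$, and the result is zero if $L<k$. The stirrer enters through

$$w(\zeta)=\frac1\pi\int W(z)e^{-|z-\zeta|^2}d^2z=\sum_{p,q}c_{pq}\zeta^p\bar\zeta^q .$$

The $c_{pq}=c_{qp}$ are real and decay faster than exponentially.

> **Result A.** *Let*
> $$T=\delta L+\sum_{p,q}c_{pq}\Big[N(p-1)(q-1)B_p^\dagger B_q+pq\,B_{p-1}^\dagger LB_{q-1}\Big] \tag{3}$$
> *and $E_*=N+\lambda v_0N(N-1)/2$. For normalized $\Psi\in\mathcal Y$,*
> $$\big\|e^{-it(H-E_*)}\Psi-e^{-i\tau T}\Psi\big\|\le c_N(1+\tau)\big(\epsilon/\lambda+\lambda^2/\epsilon\big). \tag{4}$$

The nonrotating ground state differs from $|0\rangle$ by $O(\lambda)$, so Eq. (4) covers stirring from rest.

To prove this, work with LLL polynomials and put $a_j=\partial/\partial z_j$, $D_k=\sum_ja_j^k$ and $m_{ij}=\frac12(a_i-a_j)^\dagger(a_i-a_j)$. Since $2\sum_{i<j}m_{ij}=NL-D_1^\dagger D_1$, the coefficient of $\lambda$ in $H-E_*$, projected on the LLL, is

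$$\mathcal K=\sum_{i<j}\Big[v_{m_{ij}}-v_0+\tfrac12m_{ij}(v_0-v_2)\Big]+\tfrac14(v_0-v_2)D_1^\dagger D_1\ge0 .$$

Its kernel is defined by $D_1\Psi=0$ and $(a_i-a_j)^3\Psi=0$. It contains $\mathcal Y$ because $e_L$ is multilinear [3,4].

The kernel contains nothing else. On it $m_{ij}(m_{ij}-1)=m_{ij}$, and summing over pairs gives, in degree $L$,

$$N\sum_j\|a_j^2\Psi\|^2+\|D_2\Psi\|^2=2L(N+1-L)\|\Psi\|^2. \tag{5}$$

Hence $L\le N$, since at $L=N+1$ the polynomial would have to be multilinear. Next, summing $(a_i-a_j)^3a_i^k$ and $(a_i-a_j)^3a_i^2a_j$ over $i,j$ gives, on the kernel,

$$ND_{k+3}=D_3D_k-3D_2D_{k+1},\qquad ND_3^2=-4D_2^3 .$$

All symmetric differential operators of a given degree therefore act as multiples of a single one. Scalar products are such operators, so the kernel has dimension at most one in each degree, and zero in degree one.

To find the matrix elements, write $a_j=\tilde\partial_j+b$. Here $\tilde\partial_j$ differentiates $e_L$ in its $j$th argument and $b=-N^{-1}\sum_j\tilde\partial_j$. Since $be_L=-N^{-1}(N-L+1)e_{L-1}$, the powers of $b$ act on $\mathcal Y$ as operators of the form $B_k$, with weights still to be found. Using $\tilde\partial_j^2e_L=0$ we get

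$$a_j^q\Psi=(1-q)B_q\Psi+q\,a_jB_{q-1}\Psi .$$

Take scalar products and sum over $j$. The cross terms vanish because $D_1=0$ on $\mathcal Y$. Thus $\sum_ja_j^{\dagger p}a_j^q$, projected on $\mathcal Y$, is the bracket in Eq. (3). Inserting this and $D_2=-NB_2$ into Eq. (5) gives Eq. (2). The LLL projection of $W$ is $\sum c_{pq}a^{\dagger p}a^q$, so $T$ is the projection of $U=\delta L+\sum_jW(z_j)$ on $\mathcal Y$.

For the error, write $H-E_*=\mathcal N+\lambda\mathcal K'+\epsilon U$. The kernel of $\mathcal N$ is the LLL, with projector $P$, and $\mathcal N\ge2(1-P)$. The operator $\mathcal K=P\mathcal K'P$ has discrete spectrum. Put

$$\Psi'=\Psi-\frac\epsilon\lambda\mathcal K^{-1}(P-P_{\mathcal Y})U\Psi,\qquad \tilde\Psi=\Psi'-\mathcal N^{-1}(1-P)(\lambda\mathcal K'\Psi'+\epsilon U\Psi).$$

These vectors lie in the domain of the oscillator Hamiltonian, because $v$ commutes with $L$ and $U\Psi$ is in the domain of $L$. Substitution gives $\tilde\Psi-\Psi=O(\epsilon/\lambda+\lambda)$ and

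$$(H-E_*)\tilde\Psi=\epsilon\,\widetilde{T\Psi}+O(\epsilon^2/\lambda+\lambda^2).$$

Duhamel's formula then gives Eq. (4).

At large $N$ the model can be pictured on a Bloch sphere. Use coordinates $0\le n\le1$ and $\theta$, and put $\zeta=\sqrt{n(1-n)}\,e^{i\theta}$. To each point attach the orbital

$$u(z)=\pi^{-1/2}\Big[\sqrt{1-n}-\sqrt n\,e^{-i\theta}(z-\zeta)\Big]e^{\bar\zeta z-|\zeta|^2/2-|z|^2/2}.$$

This known family [5–7] is the two-state superposition of [1], displaced so that its centre of mass is at rest at the origin. It has angular momentum $n^2$ and one vortex, at $(1+n)\sqrt{(1-n)/n}\,e^{i\theta}$. The south pole $n=0$ is the ground state and the north pole is the central vortex. Direct calculation gives

$$\langle u|a^{\dagger p}a^q|u\rangle=(p-1)(q-1)\zeta^p\bar\zeta^q+pq\,n^2\zeta^{p-1}\bar\zeta^{q-1}. \tag{6}$$

The classical counterpart of $T/N$, and its flow, are therefore

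$$h=\delta n^2+\big(1-\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta}+n\,\partial_\zeta\partial_{\bar\zeta}\big)w,\qquad \frac{d(n^2)}{d\tau}=-\frac{\partial h}{\partial\theta},\qquad\frac{d\theta}{d\tau}=\frac{\partial h}{\partial(n^2)}. \tag{7}$$

This flow is smooth except at the south pole, which is exactly where the gas starts. Assume $c_{20}>0$. Near that pole

$$h=c_{00}-2c_{20}n\cos2\theta+O(n^{3/2}),\qquad \dot n=-2c_{20}\sin2\theta+O(\sqrt n).$$

The level set $h=c_{00}$ thus has two outgoing arcs, at $\theta=-\pi/4$ and $3\pi/4$, and two incoming arcs, at $\pi/4$ and $-3\pi/4$. Each is traversed in finite time, so Eq. (7) does not determine the motion. Let $\Gamma_+(\tau)$ and $\Gamma_-(\tau)$ be the orbits leaving at $\tau=0$ along $-\pi/4$ and $3\pi/4$ respectively. Whenever an orbit returns, continue it along the mirror image of the arc by which it arrived. Write $n_\pm(\tau)$ and $u_\pm(\tau)$ for the corresponding coordinate and orbital.

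> **Result B.** *Let $c_{20}>0$ and $c_{30}\ne0$, and let the coefficients of the initial state converge in norm, as $N\to\infty$, to those of $\Psi_\infty$. Put*
> $$\sigma=\sum_{k\ge0}\big(|2k\rangle\langle2k+3|+\mathrm{h.c.}\big),\qquad p_\pm=\tfrac12\big(1\mp\langle\Psi_\infty|\sigma|\Psi_\infty\rangle\big).$$
> *For every $\tau\ge0$, the one-body density matrix evolved with $T$ converges in trace norm to*
> $$p_+|u_+\rangle\langle u_+|+p_-|u_-\rangle\langle u_-|,$$
> *and $L/N$ takes the values $n_\pm^2$ with probabilities $p_\pm$. When $\Gamma_+\neq\Gamma_-$, the state is a sum of two asymptotically orthogonal parts of weights $p_\pm$, each fully condensed. The same holds for an even stirrer, $W(-z)=W(z)$, with $c_{20}>0$ and initial state $|0\rangle$.*

In particular, stirring from the ground state gives $p_+=p_-=1/2$.

The proof has four steps. We estimate the weights, follow the motion away from the south pole, show that nothing lingers there, and show that $\sigma$ is conserved on passing through it. The general tools are standard: semiclassical measures [13], a positive commutator [14], and an adiabatic corrector [15]. By unitarity it suffices to take a fixed initial state with finitely many components. Below, $c$ denotes constants independent of $N$.

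*First we estimate the weights.* Let $\Delta_1$ and $\Delta_2$ be differences in $L$ over one and two steps, and put

$$\Lambda=L+1,\qquad g=\Lambda^{-1}+\sqrt{\Lambda/N},\qquad y_L=Nx_Lx_{L-1}=\alpha_L-2(L-1)x_L\le L .$$

Let $L_*=L$ for even $L$ and $L_*=L-3$ for odd $L$. Induction in Eq. (2) gives, at fixed $L$,

$$y_L\to L_*,\qquad x_L\to0\ \ (L\text{ even}),\qquad x_L\to\frac{3}{2(L-1)}\ \ (L\text{ odd}). \tag{8}$$

The reciprocals $s_L=1/x_L$ satisfy

$$s_{L+2}=\frac{2(L+1)}{\alpha_{L+2}}+\frac{\alpha_{L+1}}{\alpha_{L+2}}\,\frac{s_L}{1+2Ls_L/N}.$$

The right side increases with $s_L$ and is at least $1+s_L-s_L/L-2Ls_L^2/N$. Induction therefore gives $s_L\ge\frac14\min(L,\sqrt{N/L})$. For $L+2\le N/2$ we also have $s_{L+2}\le s_L+4$. Together with Eq. (2), this gives

$$x_L\le\min(3/4,\,cg),\qquad x_L\ge1/(2L)\quad\text{for odd }L\le N/2. \tag{9}$$

Subtracting consecutive instances of Eq. (2) gives, for $d_L=\Delta_1x_L$,

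$$(Nx_{L+1}+2L)\,d_{L+1}+Nx_{L+1}d_L=1-(2L+2)/N-2x_{L+2}. \tag{10}$$

The right side is at most 3 in modulus. Up to a large multiple of $N^{1/3}$, Eq. (9) gives $|d_L|\le c/L$. Beyond that point $Nx_{L+1}\le L^2$, and Eq. (10) propagates the same bound for any $c\ge5$.

For $L/N=n^2$ bounded away from zero, Eq. (2) is then a quadratic equation for $x_L$ up to $O(1/N)$, and Eq. (10) is a uniform contraction. Hence, uniformly in that range,

$$x_L\to n(1-n),\qquad Nd_L\to(1-2n)/(2n). \tag{11}$$

Now let $4\le L\le\ell_1N$, with $\ell_1$ small and fixed. Equations (8) and (9) show that $y_L$ is comparable to $L$, and $|d_L|\le c/L$ gives $\Delta_1y=O(1)$. Using $x_{L+2}/x_L=y_{L+2}/y_{L+1}$ and the definition of $y$, we obtain in turn

$$\Delta_2\log x=O(1/L),\quad \Delta_2y=2+O(g),\quad\Delta_2\Delta_1y=O(g),\quad\Delta_2^2\log x=O(g/L). \tag{12}$$

*Next we follow the motion away from the south pole.* For a finite sum $f=\sum_kf_k(n)e^{ik\theta}$, continuous on the sphere, let $\hat f$ have entries $\langle L+k|\hat f|L\rangle=f_k(\sqrt{L/N})$. By uniform continuity this map respects products and adjoints up to $o(1)$ in norm. Limits of $\langle\hat f\rangle$ are therefore probability measures $\mu_\tau$.

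By Eq. (11) and $y_L\le L$, the operators $B_k$ ($k\ge2$) and $(L/N)^{1/2}B_1$ correspond in norm to $\bar\zeta^k$ and $n\bar\zeta$. So $T/N$ corresponds to $h$, and conservation of $\langle(T/N-c_{00})^2\rangle$ confines $\mu_\tau$ to $h=c_{00}$.

Away from the pole, $B_k=B_1^k$, $[L,B_1]=-B_1$ and $N[B_1,B_1^\dagger]\to(1-2n)/(2n)$. These reproduce the Poisson brackets of Eq. (7). The Leibniz rule applied to $[T,\chi(L/N)B_k]$, with $\chi$ smooth and vanishing near zero, gives equicontinuity in $\tau$. It also shows that any subsequential limit $\mu_\tau$ is transported by Eq. (7) off the south pole.

It remains to prove that

$$\mu_\tau=p_+\delta_{\Gamma_+(\tau)}+p_-\delta_{\Gamma_-(\tau)}. \tag{13}$$

This implies Result B. By Eq. (6), the one-body density matrix tends to $\int|u\rangle\langle u|\,d\mu_\tau$. The two condensed parts are obtained by applying $\hat f$ and $1-\hat f$, where $f(\Gamma_+)=1$ and $f(\Gamma_-)=0$.

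*We now show that nothing lingers at the pole.* Put $A=\sqrt NB_2$ and $\nu=\sqrt{N/\Lambda}$. Call an operator even or odd according as it changes $L$ by even or odd amounts, and split

$$T_0=T-Nc_{00}=T_2+T_e+T_o,\qquad T_2=-c_{20}\sqrt N(A+A^\dagger),$$

with $T_e$ even and $T_o$ odd. The leading part of $T_o$ is $T_3=-2c_{30}N(B_3+B_3^\dagger)$. By Eq. (8), on finite vectors,

$$T_0/\sqrt N\to-c_{20}(A_\infty+A_\infty^\dagger)-\sqrt6\,c_{30}\,\sigma, \tag{14}$$

where $A_\infty|L\rangle=\sqrt{L_*}\,|L-2\rangle$. The operator $\sigma$ commutes with $A_\infty$ and $L_*$, and $\sigma^2=1$.

Write $G\preceq\eta$ if, for every $r$ and all $L\le\ell_1N/2$,

$$|\langle L+k|G|L\rangle|\le c_r(1+|k|)^{-r}\eta_L .$$

Differences act on $L$ at fixed $k$, and absent entries count as zero. Such bounds multiply. Writing out the entries of a commutator shows that, for even $G$, the size of $[G,G']$ is at most that of $(\Delta_1G)G'$ plus that of $G\,\Delta_2G'$. If $G'$ is also even, $\Delta_1$ can be replaced by $\Delta_2$.

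Every even monomial in Eq. (3) contains only factors $N$, $L$, $\sqrt{y/N}$, and at most one $x$. Every odd monomial has one unpaired $\sqrt x$. Monomials with $p+q>L/2$ are harmless because of the decay of $c_{pq}$. Equations (9) and (12) therefore give

$$\begin{aligned}
&T_2\preceq\nu\Lambda,\quad\Delta_1T_2\preceq\nu,\quad\Delta_2\Delta_1T_2\preceq\nu g,\qquad T_e\preceq\Lambda,\quad\Delta_1T_e\preceq1,\\
&T_o\preceq\nu\Lambda\sqrt g,\quad\Delta_2T_o\preceq\nu\sqrt g,\quad\Delta_2^2T_o\preceq\nu g^{3/2}.
\end{aligned}\tag{15}$$

The remainder $T_o-T_3$ obeys the first two bounds for $T_o$ with an extra factor $g$.

Fix $\tau_0$, and let $\Theta$ be the best constant such that, for all $M\ge1$ and all $\Psi\in\mathcal Y$,

$$\int_0^{\tau_0}\|1_{L\le M}\,e^{-i\tau T}\Psi\|^2d\tau\le\Theta\sqrt{M/N}\,\|\Psi\|^2. \tag{16}$$

We claim that $\Theta$ is bounded in $N$.

Call $G$ *negligible* if $G\preceq\nu\sqrt g$ and each fixed entry of $G$ is $o(\sqrt N)$. From now on, let $\chi$ be a smooth cutoff equal to one for $L\le\ell_0N$ and zero for $L\ge2\ell_0N$, where $\ell_0\ll\ell_1$. Schur's test and a sum over dyadic ranges of $L$ give, for negligible $G$ and normalized $\Psi$,

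$$\int_0^{\tau_0}|\langle\chi G\chi\rangle|\,d\tau\le\Theta\,[c\,\ell_0^{1/4}+o(1)]. \tag{17}$$

Take $\phi=(L_*+M)^{-1/2}$ and the bounded operator $F=\frac i2(A^\dagger\phi-\phi A)$. With $\eta_L=\phi_{L-2}-\phi_L>0$, we have exactly

$$i[T_2,F]=c_{20}\sqrt N\big[(\Delta_2y)\phi-y\eta+\mathrm{Re}\,A^\dagger\eta A^\dagger\big].$$

Now use $2\,\mathrm{Re}\,A^\dagger\eta A^\dagger\ge-A^\dagger\eta A-A\eta A^\dagger$ and $y\le L_*+3$. For $M$ above a fixed $M_0$,

$$i[T_2,F]\ge c_{20}\sqrt N\big[M\phi^3+(\Delta_2y-2)\phi\big].$$

The last term is negligible by Eqs. (8) and (12). So is $[T_e+T_o,F]$, by Eqs. (14) and (15). Both statements hold uniformly in $M$.

Since $[T,\chi]$ is bounded, integrating $d\langle\chi F\chi\rangle/d\tau$ bounds the left side of Eq. (16) for $M_0\le M\le\ell_0N$. Smaller $M$ follows from $M_0$, and larger $M$ is trivial. We obtain

$$\Theta\le c(\ell_0)+\Theta\,[c\,\ell_0^{1/4}+o(1)],$$

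and choosing $\ell_0$ small proves the claim. In particular, $\mu_\tau$ has no mass at the pole for almost every $\tau$.

*Finally we show that $\sigma$ is conserved through the pole.* Define

$$\beta^2=N^2(B_3^\dagger B_3+B_3B_3^\dagger)=N(x_Ly_{L-1}+x_{L+3}y_{L+2}).$$

One of the two $x$'s has odd index, and for $L\ge4$ their product is comparable to $L/N$. By Eqs. (8) and (9), $\beta$ is therefore comparable to $\nu\Lambda\sqrt g$. The two terms are the same function at indices three apart, so Eq. (12) gives $\Delta_1\log\beta=O(1/\Lambda)$ and $\Delta_2\Delta_1\log\beta=O(g/\Lambda)$. Put

$$S=-\frac1{2c_{30}}\beta^{-1/2}T_o\beta^{-1/2},\qquad K=i[T_2,S].$$

Then $S\preceq1$, $\Delta_2S\preceq1/\Lambda$ and $\Delta_2^2S\preceq g/\Lambda$. Each fixed entry of $S$ tends to that of $\sigma$. It follows from Eqs. (14) and (15) that:

- $i[T,S]-K$ is negligible;
- $K\preceq\nu$ and $\Delta_2K\preceq\nu g$;
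- each fixed entry of $K$ is $o(\sqrt N)$.

We also have $T_3^2=4c_{30}^2[\beta^2+\sqrt N(A^3+A^{\dagger3})]$. Since $y=L+O(\Lambda g)$ and $\Delta_2(y-L)=O(g)$, this gives

$$S^2=1+ZT_2+R,\qquad Z=-\frac{1}{c_{20}\beta^2}(A^2+A^{\dagger2}-L).$$

Here $Z$ and $R$ are even, with $Z\preceq1/(\nu\Lambda)$ and $R\preceq g$. For both, $\Delta_2$ gains a factor $1/\Lambda$. The fixed entries of $Z$ are $O(1/N)$, and those of $R$ tend to zero.

Now use the identity

$$K=\tfrac12S(SK+KS)+(1-S^2)K+\tfrac12[S,SK]. \tag{18}$$

We have $SK+KS=i[T_2,Z]T_2+i[T_2,R]$. Also $[T_2,R]$, $RK$ and $Z[T_2,K]$ are negligible. Up to negligible terms, the first two terms of Eq. (18) are therefore $GT_2$, where

$$G=\tfrac i2S[T_2,Z]-ZK\preceq1/\Lambda$$

and the fixed entries of $G$ tend to zero. Replacing $T_2$ by $T_0$ costs only $G(T_e+T_o)$, which is negligible. Apply Eq. (16) both to $\Psi$ and to $T_0\Psi$, whose norm is $O(\sqrt N)$. The time integral of $\langle\chi GT_0\chi\rangle$ is then bounded by a dyadic sum of terms $cM^{-1/2}$, each of which tends to zero. Hence it is $o(1)$.

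For the last term of Eq. (18), put $S_1=-(2c_{30}\beta)^{-1}SK$. This operator is even, with $S_1\preceq1/(\Lambda\sqrt g)\le\Lambda^{-1/2}$, and its fixed entries vanish in the limit. Thus $\|\chi S_1\chi\|\to0$. Moving a power of $\beta$ past an operator costs a relative error $1/\Lambda$, so $[T_o,S_1]-[S,SK]$ is negligible. The operator $\Delta_2$ gains a factor $g$ on $S_1$, so $[T_2+T_e,S_1]$ is negligible too. Up to negligible terms, $[S,SK]$ is thus the commutator $[T,S_1]$, whose localized time integral is $o(1)$.

Collecting terms with Eq. (17), we obtain

$$\langle\chi S\chi\rangle\Big|_0^\tau=\int_0^\tau\big\langle i[T,\chi]S\chi+\chi S\,i[T,\chi]\big\rangle\,d\tau'+O(\ell_0^{1/4})+o(1). \tag{19}$$

Let $J_\pm^{\rm in}$ and $J_\pm^{\rm out}$ be the measures in time recording the mass that reaches and leaves the pole along the four arcs. The label $+$ refers to $|\theta|=\pi/4$, and $-$ to $|\theta|=3\pi/4$. The pole holds all the mass at $\tau=0$ and none at almost every later time, so

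$$J_+^{\rm out}+J_-^{\rm out}=J_+^{\rm in}+J_-^{\rm in}+\delta_0 .$$

For $n>0$ the operator $S$ corresponds to $\sqrt2\cos3\theta+O(n)$, which equals $\mp1+O(\sqrt n)$ on the arcs labelled $\pm$. In Eq. (19), let $N\to\infty$ and then $\ell_0\to0$. This gives

$$J_+^{\rm out}-J_-^{\rm out}=J_+^{\rm in}-J_-^{\rm in}-\langle\Psi_\infty|\sigma|\Psi_\infty\rangle\,\delta_0 .$$

Hence $J_\pm^{\rm out}=J_\pm^{\rm in}+p_\pm\delta_0$. Each return takes at least a fixed positive time, so these relations determine $\mu_\tau$ and give Eq. (13). For an even stirrer started in $|0\rangle$, parity gives $J_+=J_-$ directly and $S$ is not needed. This completes the proof of Result B.

We can now treat the beam of [1]. In our units it is $W=e^{-8|z-d|^2}$ with $d^2=9/8$. With $\kappa=8/9$,

$$w=c_{00}\,e^{-\kappa|\zeta|^2+\sqrt\kappa(\zeta+\bar\zeta)},\qquad c_{00}=1/(9e),$$

so that $c_{20}>0$ and $c_{30}>0$. The two poles have equal $h$ when $\delta=-c_{11}$, which is the stirrer shift noted in [1]. For this beam $c_{11}=0$, so we take $\omega=\omega_c$.

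Put $\rho=\kappa n(1-n)$ and $\xi=2\sqrt\rho\cos\theta-\rho$. Then $h=c_{00}e^\xi[1+\rho-(1+\kappa n)\xi]$, and the level set is

$$Q(\xi)\equiv e^{-\xi}-1+(1+\kappa n)\xi=\rho .$$

The function $Q$ is convex and $Q(0)=0$. For $0<n<1$ there is therefore one positive and one negative root.

At the largest allowed value $\xi_m=2\sqrt\rho-\rho$ we have $\frac32\sqrt\rho\le\xi_m\le\frac34$. Using $\kappa n\ge\rho$,

$$Q(\xi_m)\ge\tfrac12\xi_m^2(1-\xi_m/3)+\rho\,\xi_m\ge\rho\big[\tfrac98(1-\xi_m/3)+\xi_m\big]>\rho .$$

The positive root is thus attained at every latitude, with $\partial_\theta h\ne0$. The north pole is a regular point of $h$. So $\Gamma_+$ is a periodic orbit through the central vortex, with the $N$-independent half-period

$$\tau_*=9e\int_0^1\frac{n\,dn}{\sqrt\rho\,|\sin\theta|\,[(1+\kappa n)e^\xi-1]},$$

where $\xi$ and $\theta$ are evaluated on that root.

The orbit $\Gamma_-$ follows the negative root. At $n=0.7$ the smallest allowed $\xi$ is $-1.0508$, where $Q=0.155<\rho=0.187$. By convexity no negative root is attained there, so $\Gamma_-$ stays at $n^2<0.49$. At each odd multiple of $\tau_*$, the central vortex is therefore found with probability exactly $1/2$ in the limit.

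An elliptical stirrer shows the departure from mean-field theory even more plainly. For $W=\mathrm{Re}\,z^2$ and $\delta=0$ we have $h=-n(1-n)\cos2\theta$. On both orbits $\dot n=1-n$, so

$$\langle L\rangle/N\to(1-e^{-\tau})^2 ,$$

and both parts of the state approach the central vortex. A GP wavefunction started in the ground state stays even under this stirrer, and so remains orthogonal to the central vortex for all time.

These results have a definite range of validity. The constant in Eq. (4) depends on $N$, so the weak-coupling limit is taken first and $N\to\infty$ afterwards. We have no estimate uniform in $N$, and the couplings simulated in [1] are not covered. If instead $N\to\infty$ is taken first at fixed GP coupling, the gas remains a single condensate, so those simulations are not contradicted.

Result B also suggests how to make the preparation certain. At large $N$ the states $|2k\rangle$ and $|2k+3\rangle$ differ by one atom in the $m=3$ orbital. This two-level degree of freedom selects the orbit of the whole cloud, and it can be set in advance.

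Begin with the same beam displaced to azimuth $-\pi/6$ in the rotating frame, and hold it there for

$$\tau_p=\frac{\pi}{4c_{30}\sqrt{6N}} .$$

Finite vectors form a core for the limit in Eq. (14), so the propagators converge strongly on this time scale. The displacement multiplies $|2k+3\rangle\langle2k|$ by $i$. The pulse therefore displaces the oscillator $A_\infty$ by a finite amount and turns the two-level factor from $|0\rangle$ into $(|0\rangle-|3\rangle)/\sqrt2$, for which $\sigma=-1$. Now move the beam to azimuth zero. Result B applies with $p_+=1$, and after a further time $\tau_*$ the gas is fully condensed in the central vortex orbital.

In conclusion, we have derived single-vortex cycling from the many-body Schrödinger equation at weak coupling, with explicit equations for every $N$ and a proved large-$N$ solution for any fixed number of cycles. The critical speed of the two-state model survives, but the quantum cycle consists of two vortex orbits in superposition. Their weights are set by a single two-level degree of freedom, and controlling it raises the probability of preparing a central vortex from one half to one.

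---

[1] B. M. Caradoc-Davies, R. J. Ballagh, and K. Burnett, Phys. Rev. Lett. **83**, 895 (1999); cond-mat/9902092.

[2] G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999).

[3] R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602(R) (2000).

[4] M. S. Hussein and O. K. Vorov, cond-mat/0112494.

[5] O. K. Vorov, P. Van Isacker, M. S. Hussein, and K. Bartschat, Phys. Rev. Lett. **95**, 230406 (2005).

[6] A. Biasi, P. Bizoń, B. Craps, and O. Evnin, Phys. Rev. A **96**, 053615 (2017).

[7] P. Gérard, P. Germain, and L. Thomann, arXiv:1709.04276.

[8] M. I. Parke, N. K. Wilkin, J. M. F. Gunn, and A. Bourne, Phys. Rev. Lett. **101**, 110401 (2008).

[9] D. Dagnino, N. Barberán, M. Lewenstein, and J. Dalibard, Nature Phys. **5**, 431 (2009).

[10] A. Nunnenkamp, A. M. Rey, and K. Burnett, arXiv:0911.4487.

[11] G. Eriksson, J. Bengtsson, G. M. Kavoulakis, and S. M. Reimann, arXiv:1910.11461.

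[12] M. C. Tsatsos and A. U. J. Lode, arXiv:1410.0414.

[13] P.-L. Lions and T. Paul, Rev. Mat. Iberoam. **9**, 553 (1993).

[14] C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).

[15] J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).
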